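\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bl}{\boldsymbol{\lambda}}

\begin{document}

\title{Rashba and Weyl coupling of arbitrary spin for dark-state atoms with a
single excited level}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the $N$-pod scheme, in which $N$ atomic ground states are coupled
to one extra state, can generate Rashba coupling in two dimensions and isotropic
Weyl coupling in three dimensions for every spin $s$. With one plane wave per
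transition the scheme was known to give only planar coupling with $s\le1$. We
use $N=2s+2$ ground states and static interfering beams, and obtain $2s+1$
degenerate states that are exactly dark and exactly stationary. At any laser
intensity they split linearly in momentum as a spin-$s$ multiplet. For weak
probe beams we derive the complete spin-orbit Hamiltonian, with an error and a
photon scattering probability that vanish in proportion to the probe intensity
on the spin-orbit time scale. In three dimensions, $4s+2$ probe directions are
shown to be necessary and sufficient for the construction. Finally we find that
six circularly polarized beams of one frequency on a $J=1\to J=0$ transition
produce an exactly dark, isotropic spin-$1$ Weyl point.
\end{abstract}

\maketitle

\section{Introduction}

An atom moving within a degenerate manifold of laser-dressed states feels a
non-Abelian vector potential \cite{Ruseckas05}. When this potential is
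proportional to a spin operator, it couples spin and momentum. The coupling is
of the Rashba-Dresselhaus (RD) type if two spin components take part, and of the
Weyl type if all three do. For spin $1/2$ there are dressed-state schemes in two
dimensions (2D) \cite{Campbell11,Huang16} and in three dimensions (3D)
\cite{Anderson12}, as well as realizations in optical Raman lattices
\cite{Wu16,Wang21}.

Juzeli\=unas, Ruseckas and Dalibard \cite{JRD} approached larger spins through
the $N$-pod scheme, where $N$ ground states share one extra state. With one
plane wave per transition and equal amplitudes, they obtained planar RD coupling
for spin $1$. Their polygon geometry gives no larger spin, and they proved that
such fields give no 3D coupling proportional to the angular momentum. Later
dark-state work reached three-component gauge fields by adding a second excited
state \cite{Hu14,Madasu25}. Larger spins have also been addressed by other
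means. Sequences of magnetic gradient pulses give RD coupling for any spin as a
time average \cite{Xu13,Anderson13}, and engineered tunneling gives multifold
band crossings in tight-binding lattices \cite{Lan11,Hu18}. To our knowledge, no
published dark-state scheme gives RD coupling with $s>1$ or Weyl coupling with
$s>1/2$.

In this article we remove both restrictions while keeping a single extra state
and static fields. We allow each transition to be driven by several interfering
beams. For $N=2s+2$ we then find $2s+1$ dark states that are exact eigenstates
of the full Hamiltonian, kinetic energy included. The idea that a wave function
built from the light field can be both dark and stationary comes from
velocity-selective coherent population trapping
\cite{Aspect88,Olshanii92,Dum96}. What we add is a degenerate multiplet of such
states in which the momentum operator equals a prescribed spin operator.

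We then establish two results on the atomic motion, valid for every $s$ in 2D
and in 3D. At any laser intensity, long-wavelength matter waves obey the
spin-$s$ Dirac-Weyl equation. For weak probe fields they obey the complete RD or
Weyl Hamiltonian, with its kinetic term and an external potential. Neither
result uses the adiabatic approximation. For the 3D construction we also
determine the largest coupling strength and the smallest number of beams.

Finally we show that a spin-$1$ Weyl point needs only a tripod, and that
metastable helium offers the required transition.

\section{The $N$-pod scheme}

\subsection{Atomic Hamiltonian}

Consider an atom of mass $M$ moving in $d=2$ or $3$ dimensions, with ground
states $|1\rangle,\ldots,|N\rangle$ and an extra state $|0\rangle$. We use units
with $\hbar=2M=1$ and write $\bp=-i\nabla$. In the rotating wave approximation
\begin{align}
H={}&p^2+V+\sum_{j=1}^N\delta_j|j\rangle\langle j|
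+\tilde\Delta|0\rangle\langle0|\nonumber\\
&+\sum_{j=1}^N\bigl[\Omega_j(\br)|0\rangle\langle j|+\mathrm{H.c.}\bigr].
\label{eq:H}
\end{align}
Here $V$ is a state-independent potential and $\tilde\Delta=\Delta-i\Gamma/2$.
The detuning $\Delta$ and the decay rate $\Gamma>0$ are arbitrary. The squared
norm of a solution $\psi$ is the probability that no photon has been emitted.

The evolution never increases the norm. Duhamel's formula therefore gives, for
any trial function $\psi_{\rm a}$,
\begin{align}
\|\psi(t)-\psi_{\rm a}(t)\|\le{}&\|\psi(0)-\psi_{\rm a}(0)\|\nonumber\\
&+\int_0^t\|(H-i\partial_{t'})\psi_{\rm a}\|\,dt' .
\label{eq:Duhamel}
\end{align}

We denote by $\bJ$ the dimensionless spin-$s$ matrices and put $n=2s+1$. In 2D,
$\bJ$ stands for $(J_x,J_y)$, and all wave vectors are understood as their
projections on the plane of motion.

\subsection{Limits of the adiabatic vector potential}
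\label{sec:limits}

At each point the ground manifold splits into a bright state $|B\rangle$ and
$N-1$ dark states $|D_j\rangle$. The adiabatic vector potential is
$\mathbf{A}_{jj'}=i\langle D_j|\nabla D_{j'}\rangle$. In its curvature
$\boldsymbol{\mathcal B}=\nabla\times\mathbf{A}-i\mathbf{A}\times\mathbf{A}$,
the second term cancels the contribution of the intermediate dark states to the
first. Only the bright state remains:
\begin{equation}
\mathcal B_z=i\bigl(c_xc_y^\dagger-c_yc_x^\dagger\bigr),\qquad
(c_a)_j=\langle D_j|\partial_aB\rangle .
\end{equation}
This structure, found in Ref.~\cite{JRD} for plane waves, holds for any fields.
It shows that $\mathcal B_z$ has rank at most two in every gauge. On the other
hand, $\mathbf{A}=-\kappa\bJ$ gives $\mathcal B_z=\kappa^2J_z$, whose rank is at
least four for $s\ge3/2$.

Thus no $N$-pod has $\mathbf{A}\propto\bJ$ point by point for $s>1$. A spatial
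average is not subject to this rank restriction. We shall therefore use fields
that vary on the scale of the optical wavelength, and matter waves whose
envelope is much broader.

\section{Dark states in interfering laser beams}

\subsection{Stationary dark states}

Let $N=n+1$. The state $|N\rangle$ is driven by one control beam and the other
ground states by probe fields:
\begin{equation}
\Omega_N=\Omega e^{i\bk_c\cdot\br},\qquad
(\Omega_1,\ldots,\Omega_n)=\epsilon\Omega f(\br).
\label{eq:fields}
\end{equation}
Here $\Omega>0$ and $\epsilon>0$, and $f$ is the row vector
\begin{equation}
f(\br)=\sum_{l=1}^Le^{i\bk_l\cdot\br}\,v_l^\dagger .
\end{equation}
The $L$ probe wave vectors $\bk_l$ are distinct and have a common modulus $k$.
The vector $v_l\in\mathbb{C}^n$ specifies the amplitudes sent along $\bk_l$ on
the $n$ probe transitions. We require
\begin{equation}
\sum_lv_lv_l^\dagger=1,\qquad\sum_l\bk_l\,v_lv_l^\dagger=\kappa_0\bJ ,
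\label{eq:moments}
\end{equation}
with $\kappa_0>0$. Solutions for every $s$ are given in Secs.~\ref{sec:geometry}
and \ref{sec:number}.

We choose $\delta_j=-k_c^2$ for $j\le n$ and $\delta_N=-k^2$. For $k_c=k$ this
is ordinary two-photon resonance. Write $\psi=(\chi,b,a)$, where
$\chi\in\mathbb{C}^n$ refers to the first $n$ states, $b$ to $|N\rangle$ and $a$
to $|0\rangle$. Then
\begin{subequations}
\label{eq:rows}
\begin{align}
(H\psi)_\chi&=(p^2-k_c^2+V)\chi+\epsilon\Omega f^\dagger a,\label{eq:row1}\\
(H\psi)_b&=(p^2-k^2+V)b+\Omega e^{-i\bk_c\cdot\br}a,\label{eq:row2}\\
(H\psi)_a&=(p^2+\tilde\Delta+V)a
+\Omega\bigl(e^{i\bk_c\cdot\br}b+\epsilon f\chi\bigr).\label{eq:row3}
\end{align}
\end{subequations}
For a constant spinor $u\in\mathbb{C}^n$ define
\begin{equation}
\Psi(\br)u=\frac{\bigl(e^{i\bk_c\cdot\br}u,\;-\epsilon f(\br)u,\;0\bigr)}
{\sqrt{1+\epsilon^2}} .
\label{eq:dark}
\end{equation}
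The two excitation amplitudes in Eq.~(\ref{eq:row3}) cancel at every point.
Since $p^2f=k^2f$, the other two rows also vanish when $V=0$. Hence $H\Psi=0$
for all values of $\Omega$, $\epsilon$, $\Delta$ and $\Gamma$. These $n$ states
are exactly degenerate and never scatter a photon.

\subsection{Momentum and angular momentum}

Let an overbar denote the spatial average. Interference terms between different
$\bk_l$ average to zero, so Eq.~(\ref{eq:moments}) gives
\begin{equation}
\overline{\Psi^\dagger\Psi}=1,\qquad
\bPi\equiv\overline{\Psi^\dagger\bp\Psi}=\bk_d+\kappa\bJ ,
\label{eq:Pi}
\end{equation}
where
\begin{equation}
\kappa=\frac{\epsilon^2\kappa_0}{1+\epsilon^2},\qquad
\bk_d=\frac{\bk_c}{1+\epsilon^2}.
\end{equation}
If $u$ is replaced by an envelope $\phi(\br)$, the state remains dark at every
point, and
\begin{equation}
H(\Psi\phi)=\Psi\,(p^2+V)\phi+2(\bp\Psi)\cdot\bp\phi .
\label{eq:identity}
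\end{equation}
Multiplying by $\Psi^\dagger$ and averaging the coefficients, we obtain in
ordinary units
\begin{equation}
H_{\rm eff}=\frac{p^2}{2M}+\frac{\hbar\kappa}{M}\,\bp\cdot\bJ+V
+\frac{\hbar}{M}\,\bk_d\cdot\bp .
\label{eq:Heff}
\end{equation}
This is the spin-$s$ RD Hamiltonian for $d=2$ and the Weyl Hamiltonian for
$d=3$. The last term is a spin-independent drift, which disappears in comoving
coordinates. It is absent for $\bk_c=0$, for example in 2D with a control beam
normal to the plane.

So far Eq.~(\ref{eq:Heff}) is only a projection. In Sec.~\ref{sec:waves} we
prove that it governs the motion.

\subsection{Absence of further degenerate states}
\label{sec:unique}

Let $\Lambda$ be the set of integer combinations of the differences
$\bk_l-\bk_{l'}$. We assume
\begin{equation}
Q^2+2\bk_c\cdot\bQ\ne0\quad\text{for all }\bQ\in\Lambda,\ \bQ\ne0 .
\label{eq:nonres}
\end{equation}
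This is automatic for $\bk_c=0$. Because $\Lambda$ is countable, it also holds
for almost every direction of a control beam of given wave number.

Put $V=0$. The light connects the states (\ref{eq:dark}) only to plane waves
with wave vectors in $\bk_c+\Lambda$ for $\chi$, in $\bk_1+\Lambda$ for $b$, and
in $\bk_c+\bk_1+\Lambda$ for $a$. Let $\mathcal H$ be the space of
square-summable amplitudes on these plane waves. On finite sums its scalar
product is the spatial average.

Suppose that $y=(\chi,b,a)\in\mathcal H$ satisfies $Hy=0$ or $H^\dagger y=0$,
component by component. The atom-light coupling is bounded, so $p^2y$ is also
square summable. The imaginary part of $\langle y|H|y\rangle$ is
$-\Gamma\|a\|^2/2$, and therefore $a=0$. Equations (\ref{eq:row1}) and
(\ref{eq:nonres}) then force $\chi=e^{i\bk_c\cdot\br}u$, and
Eq.~(\ref{eq:row3}) gives $b=-\epsilon fu$. We have shown that, in $\mathcal H$,
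\begin{equation}
\ker H=\ker H^\dagger=\{\Psi u:\ u\in\mathbb{C}^n\}.
\label{eq:kernel}
\end{equation}

\section{Matter-wave solutions}
\label{sec:waves}

\subsection{Bloch waves at arbitrary probe strength}
\label{sec:Bloch}

Suppose first that the probe wave vectors are commensurate, so that $\Lambda$ is
a lattice, and let $V=0$. A shift of all wave vectors by $\bq$ gives the Bloch
Hamiltonian $H+2\bq\cdot\bp+q^2$ on $\mathcal H$. It has a compact resolvent, so
at $\bq=0$ the eigenvalue zero is isolated.

This eigenvalue has no Jordan block. Indeed, $Hy'=y$ with $y\in\ker H$ implies
$\|y\|^2=\langle H^\dagger y|y'\rangle=0$. By Eq.~(\ref{eq:kernel}), its
spectral projector is the orthogonal projector on the dark multiplet. Analytic
perturbation theory \cite{Kato} then states that the $n$ nearby eigenvalues are
those of a matrix equal to the projected perturbation $2\bq\cdot\bPi$, up to
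$O(q^2)$. As $\bPi$ is Hermitian, we find in ordinary units
\begin{equation}
\omega_m(\bq)=\frac{\hbar}{M}\bigl(\bk_d\cdot\bq+m\kappa q\bigr)+O(q^2),
\label{eq:cone}
\end{equation}
with $m=-s,\ldots,s$. The slopes are exact at every laser intensity. The decay
rates are of order $q^2$, so all $2s+1$ branches are resolved near the crossing.

\subsection{Wave packets at arbitrary probe strength}
\label{sec:packets}

Commensurability is not needed for the dynamics. Keep $V=0$, and let
$\phi(\bR,T)$ solve the Dirac-Weyl equation
\begin{equation}
i\partial_T\phi=2\bPi\cdot\bP\,\phi,\qquad\bP=-i\nabla_{\bR},
\label{eq:Weyl}
\end{equation}
with smooth, rapidly decreasing initial data. For any function $g$ write
$g_\eta(\br,t)=\eta^{d/2}g(\eta\br,\eta t)$. Equation (\ref{eq:identity}) gives
\begin{equation}
(H-i\partial_t)\Psi\phi_\eta=\eta\sum_aZ_a\,(P_a\phi)_\eta+O(\eta^2),
\end{equation}
where $a$ runs over the Cartesian axes and $Z_a=2(p_a\Psi-\Psi\Pi_a)$.

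By Eq.~(\ref{eq:Pi}), the columns of $Z_a$ are orthogonal to the dark multiplet.
A vector orthogonal to $Hw$ for every finite sum of plane waves $w$ lies in
$\ker H^\dagger$. Hence, by Eq.~(\ref{eq:kernel}), the vectors $Hw$ are dense in
the orthogonal complement of the multiplet. For any $\gamma>0$ we can thus
choose matrices $W_a(\br)$, each a finite sum of plane waves, such that
$E_a=Z_a-HW_a$ obeys $\mathrm{tr}\,\overline{E_a^\dagger E_a}<\gamma^2$.

The trial function
\begin{equation}
\psi_{\rm a}=\Psi\phi_\eta-\eta\sum_aW_a\,(P_a\phi)_\eta
\end{equation}
has the residual $\eta\sum_aE_a(P_a\phi)_\eta+O(\eta^2)$ at fixed $\gamma$. As
$\eta\to0$, the oscillating terms in $\|E_a(P_a\phi)_\eta\|^2$ vanish by the
Riemann-Lebesgue lemma. The limit is at most $\gamma^2\|P_a\phi\|^2$, and
$\|P_a\phi\|$ is conserved. By Eq.~(\ref{eq:Duhamel}) and dominated convergence,
the limiting error over the time $T_0/\eta$ is at most
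$\gamma T_0\sum_a\|P_a\phi\|$. Since $\gamma$ is arbitrary, for every $T_0$
\begin{equation}
\lim_{\eta\to0}\ \sup_{0\le t\le T_0/\eta}
\bigl\|e^{-iHt}\Psi\phi_\eta(0)-\Psi\phi_\eta(t)\bigr\|=0 .
\label{eq:result1}
\end{equation}
In the long-wavelength limit, wave packets therefore follow
Eq.~(\ref{eq:Weyl}) without loss, for times long enough to separate their $2s+1$
helicity components.

\subsection{Complete Hamiltonian for weak probe fields}
\label{sec:weak}

The ring or sphere of energy minima lies at $q=s\kappa$, where the kinetic and
spin-orbit terms are comparable. To cover this region we take $\epsilon\ll1$,
with the geometry and $\Omega$, $\Delta$, $\Gamma$ fixed. Since
$\kappa\simeq\epsilon^2\kappa_0$, the natural variables are now
\begin{equation}
\bR=\epsilon^2\bigl[\br-2(1-\epsilon^2)\bk_ct\bigr],\qquad T=\epsilon^4t .
\end{equation}
Let $V=\epsilon^4U(\bR)$, where $U$ is real, smooth and bounded together with
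its derivatives. This potential is static for $\bk_c=0$ and follows the drift
otherwise. Let $\phi$ solve
\begin{equation}
i\partial_T\phi=\bigl(P^2+2\kappa_0\,\bP\cdot\bJ+U\bigr)\phi
\label{eq:full}
\end{equation}
with smooth, rapidly decreasing initial data of unit norm. All derivatives of
$\phi$ then have bounded norms for $0\le T\le T_0$.

On a function $e^{i\bK\cdot\br}g(\bR,T)$, the operator $p^2+V-i\partial_t$ acts
by applying to $g$
\begin{equation}
K^2+2\epsilon^2(\bK-\bk_c)\cdot\bP+\epsilon^4\mathcal L ,
\end{equation}
where $\mathcal L=P^2+2\bk_c\cdot\bP+U-i\partial_T$. We take the trial function
$\psi_{\rm a}=\epsilon^d(\chi,b,a)$ with
\begin{align}
\chi&=e^{i\bk_c\cdot\br}\phi+\epsilon^4\chi_4,\nonumber\\
b&=-\epsilon f\phi+\epsilon^3b_3+\epsilon^5b_5,\\
a&=\epsilon^3a_3+\epsilon^5a_5 .\nonumber
\end{align}
The prefactor $\epsilon^d$ only compensates the change of variables in the norm.
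We insert this function in Eqs.~(\ref{eq:rows}) and cancel the residual order by
order. It has no terms below order $\epsilon^3$.

Put $\mathcal D_l=2(\bk_l-\bk_c)\cdot\bP$. At order $\epsilon^3$, the rows
(\ref{eq:row2}) and (\ref{eq:row3}) vanish for
\begin{align}
a_3&=\frac1\Omega\sum_le^{i(\bk_l+\bk_c)\cdot\br}\,v_l^\dagger\mathcal D_l\phi,\\
b_3&=-\sum_l\frac{(\bk_l+\bk_c)^2+\tilde\Delta}{\Omega^2}\,
e^{i\bk_l\cdot\br}\,v_l^\dagger\mathcal D_l\phi .
\end{align}

At order $\epsilon^4$, the row (\ref{eq:row1}) contains $\Omega f^\dagger a_3$,
which is a double sum over $l$ and $l'$. By Eq.~(\ref{eq:moments}), its terms
with $l=l'$ combine with $\mathcal L\phi$ into
\begin{equation}
e^{i\bk_c\cdot\br}\bigl[\mathcal L+2(\kappa_0\bJ-\bk_c)\cdot\bP\bigr]\phi .
\end{equation}
This is zero because of Eq.~(\ref{eq:full}). The terms with $l\ne l'$ are
canceled by
\begin{equation}
\chi_4=-\sum_{l\ne l'}
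\frac{e^{i(\bk_c+\bQ_{ll'})\cdot\br}}{Q_{ll'}^2+2\bk_c\cdot\bQ_{ll'}}\,
v_{l'}v_l^\dagger\mathcal D_l\phi ,
\end{equation}
where $\bQ_{ll'}=\bk_l-\bk_{l'}$. The denominators are nonzero by
Eq.~(\ref{eq:nonres}).

At order $\epsilon^5$, the quantities already fixed leave finitely many plane
waves in the rows (\ref{eq:row2}) and (\ref{eq:row3}). The component $\bK$ of
$b_5$ and the component $\bK+\bk_c$ of $a_5$ enter these rows through the matrix
\begin{equation}
\begin{pmatrix}K^2-k^2&\Omega\\ \Omega&(\bK+\bk_c)^2+\tilde\Delta\end{pmatrix}.
\label{eq:twobytwo}
\end{equation}
Its determinant is $-\Omega^2$ if $K=k$, and has a nonzero imaginary part
otherwise. Hence $b_5$ and $a_5$ can be chosen to cancel this order too.

The remaining residual is a finite sum of plane waves multiplied by derivatives
of $\phi$ with bounded coefficients. Its norm is $O(\epsilon^6)$. Moreover,
$\psi_{\rm a}$ differs from $\epsilon^d\Psi\phi$ by $O(\epsilon^2)$ in norm. For
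the exact solution with $\psi(0)=\epsilon^d\Psi\phi(\bR,0)$,
Eq.~(\ref{eq:Duhamel}) now gives
\begin{equation}
\bigl\|\psi(t)-\epsilon^d\Psi\phi(\bR,T)\bigr\|\le C\epsilon^2,
\quad 0\le t\le T_0/\epsilon^4 ,
\label{eq:result2}
\end{equation}
with $C$ independent of $\epsilon$. Since
$\|\epsilon^d\Psi\phi\|=1+O(\epsilon^2)$, the probability of emitting a photon
during this time is also $O(\epsilon^2)$.

We have thus proved that the $N$-pod reproduces the complete spin-$s$ RD or Weyl
dynamics, for wave numbers of order $\kappa$ and over any fixed number of
spin-orbit periods $M/\hbar\kappa^2$. The proof also holds for $\Gamma=0$,
except at the finitely many values of $\Omega$ for which one of the matrices
(\ref{eq:twobytwo}) is singular.

\section{Beam geometries}
\label{sec:geometry}

\subsection{Pairs of beams in two and three dimensions}

It remains to solve Eq.~(\ref{eq:moments}). Choose $\kappa_0<k/(sd)$, and let
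$|m\rangle_a$ be the eigenvectors of $J_a$. For each axis $a$ and each $m$, the
point $md\kappa_0\mathbf{e}_a$ lies inside the circle or sphere of radius $k$.
Draw a chord through it, with end points $\bk_\pm$, and write
\begin{equation}
md\kappa_0\,\mathbf{e}_a=x_+\bk_++x_-\bk_-,\qquad x_++x_-=1,
\end{equation}
with $x_\pm>0$. The chords can be chosen so that all end points are distinct.
Assign to these two beams the amplitudes
\begin{equation}
v_\pm=\sqrt{x_\pm/d}\;|m\rangle_a .
\end{equation}
The beams belonging to the axis $a$ contribute $1/d$ to the first sum in
Eq.~(\ref{eq:moments}) and $\kappa_0J_a\mathbf{e}_a$ to the second. Both
conditions therefore hold, with $L=2nd$.

A commensurate geometry is obtained by replacing each chord with a triangle (in
2D) or a tetrahedron (in 3D) that contains the point, and $x_\pm$ with its
barycentric coordinates. The vertices can be taken with rational $\bk_l/k$,
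because rational points are dense on the unit circle and sphere.

Only the spectral decomposition of each $J_a$ was used here. The same
construction realizes any $d$ Hermitian matrices of norm less than $k/d$ in
place of $\kappa_0\bJ$. Equations (\ref{eq:result1}) and (\ref{eq:result2}) thus
extend to every spin-orbit coupling that is uniform and linear in momentum.

\subsection{Strongest Weyl coupling}

In 3D, take the scalar product of the second condition (\ref{eq:moments}) with
$\bJ$ and then the trace. This gives
\begin{equation}
\kappa_0\,ns(s+1)=\sum_lv_l^\dagger(\bk_l\cdot\bJ)v_l\le nsk ,
\end{equation}
so that
\begin{equation}
\kappa_0\le\frac{k}{s+1}.
\label{eq:strength}
\end{equation}

The bound is attained with spin coherent states $|\mathbf{e}\rangle$. The
averages over unit vectors $\mathbf{e}$ of
$n|\mathbf{e}\rangle\langle\mathbf{e}|$ and of
$n\,\mathbf{e}\,|\mathbf{e}\rangle\langle\mathbf{e}|$ are $1$ and $\bJ/(s+1)$,
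respectively \cite{Lieb73}. Both integrands are polynomials in $\mathbf{e}$ of
degree at most $2s+1$. They are averaged exactly by $\lceil s\rceil+1$
Gauss-Legendre nodes in $\cos\theta$ combined with $2s+2$ equally spaced
azimuths. If $\mathbf{e}_l$ and $x_l>0$ are the nodes and weights of this rule,
we set $\bk_l=k\mathbf{e}_l$ and $v_l=\sqrt{nx_l}\,|\mathbf{e}_l\rangle$.

\section{Smallest number of beams for Weyl coupling}
\label{sec:number}

Solving Eq.~(\ref{eq:moments}) with few beams amounts to finding a small
commuting extension of the spin matrices, with joint spectrum on a sphere.
Commuting extensions have been studied in connection with cubature formulas
\cite{Degani05} and, for pairs of matrices, with normal completions
\cite{Wasson13}. We now show that the minimum in 3D is $L=2n$. In this section
wave vectors are measured in units of $\kappa_0$.

\subsection{Wave vectors on two regular polygons}

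Take two regular $n$-gons of radius $n$, at heights $\sigma h$ with $\sigma=\pm$
and $h=n^{3/2}$. Their vertices have azimuths
$\theta_{\sigma j}=\theta_\sigma+2\pi j/n$ and lie on one sphere. In the
eigenbasis of $J_z$ choose
\begin{equation}
\langle m|v_{\sigma j}\rangle
=\frac{\xi_{m\sigma}}{\sqrt n}\,e^{-im\theta_{\sigma j}},\qquad
|\xi_{m\sigma}|^2=\frac{1+\sigma m/h}{2}.
\end{equation}
Summation over $j$ shows that the first condition (\ref{eq:moments}) holds, as
does the $z$ component of the second. The $x+iy$ component equals $J_+$ provided
that
\begin{align}
\sum_\sigma\xi_{m+1,\sigma}\,\xi_{m\sigma}^*&=w_m/n,\label{eq:step}\\
\sum_\sigma\xi_{-s,\sigma}\,\xi_{s\sigma}^*\,e^{in\theta_\sigma}&=0.
\label{eq:wrap}
\end{align}
Here $-s\le m<s$, and $w_m=\sqrt{(s-m)(s+m+1)}$ lies between $\sqrt{n-1}$ and
$n/2$.

Let $\rho_\pm$ be the moduli of the two terms in Eq.~(\ref{eq:step}). They
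satisfy $\rho_++\rho_-\ge1-1/(2h)\ge1/2$ and
$\rho_+^2-\rho_-^2=(2m+1)/(2h)$. Consequently
\begin{equation}
|\rho_+-\rho_-|\le\frac{n-2}{h}\le\frac{w_m}{n}\le\rho_++\rho_- .
\end{equation}
These are the triangle inequalities, so the phases of $\xi_{m+1,\pm}$ can be
chosen successively to satisfy Eq.~(\ref{eq:step}). The two terms in
Eq.~(\ref{eq:wrap}) have equal moduli and cancel for a suitable twist
$\theta_+-\theta_-$. Thus $2n$ directions suffice.

\subsection{Lower bound}

Introduce an auxiliary spin $1$ with matrices $\mathbf{S}$, and a vector $\bl$
of length $\lambda=s+1/2$. By Eq.~(\ref{eq:moments}),
\begin{equation}
Y(\bl)\equiv\mathbf{S}\cdot(\bJ-\bl)
=\sum_l\bigl[\mathbf{S}\cdot(\bk_l-\bl)\bigr]\otimes v_lv_l^\dagger .
\label{eq:Y}
\end{equation}
The rank of matrices of this type is a standard tool for bounding tensor rank
\cite{Strassen83,Landsberg15}. We use instead the subspace $\mathcal N(\bl)$
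spanned by the eigenvectors with negative eigenvalues.

Equation (\ref{eq:strength}) places every $\bk_l$ outside the ball of radius
$\lambda$. Hence $\mathbf{S}\cdot(\bk_l-\bl)$ has exactly one negative
eigenvalue, and its eigenvector $z_l(\bl)$ can be chosen continuously on the
whole ball. If $y$ is orthogonal to all $z_l\otimes v_l$, Eq.~(\ref{eq:Y}) gives
$\langle y|Y|y\rangle\ge0$. The map
\begin{equation}
\mathcal N(\bl)\to\mathbb{C}^L,\qquad
y\mapsto\bigl(\langle z_l\otimes v_l|y\rangle\bigr)_{l=1}^L
\label{eq:map}
\end{equation}
is therefore injective.

To find $\mathcal N$, take $\bl$ along $z$, so that $\mu=S_z+J_z$ is conserved.
For each of the $n-2$ values with $|\mu|\le s-1$, the block of $Y$ is
\begin{equation}
\begin{pmatrix}\mu-1-\lambda&\alpha_-&0\\ \alpha_-&0&\alpha_+\\
0&\alpha_+&\lambda-\mu-1\end{pmatrix},
\end{equation}
with $2\alpha_\pm^2=s(s+1)-\mu(\mu\pm1)>0$. Its leading $2\times2$ minor is
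negative, so it has eigenvalues of both signs. Its determinant
$s(s+1)-\lambda\mu$ is positive, so exactly two are negative. The $2\times2$
blocks with $\mu=\pm s$ have negative determinants and give one negative
eigenvalue each. The states with $\mu=s+1$ and $\mu=-s-1$ have the eigenvalues
$s-\lambda<0$ and $s+\lambda>0$. Thus $\dim\mathcal N=2n-1$, and $L\ge2n-1$.

Suppose that $L=2n-1$. The map (\ref{eq:map}) is then bijective and provides a
continuous basis of $\mathcal N(\bl)$ on the sphere $|\bl|=\lambda$. The Chern
number of $\mathcal N$ must vanish. However, rotating a state of angular
momentum projection $\mu$ over the sphere gives the Chern number $2\mu$, up to a
common sign \cite{Berry84}. In the list above all values of $\mu$ cancel in
pairs except $\mu=s+1$. The Chern number is $2(s+1)\ne0$, which is a
contradiction.

We conclude that $2n=4s+2$ probe directions are necessary and sufficient for the
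fields (\ref{eq:fields}) to satisfy Eq.~(\ref{eq:moments}) in 3D.

\section{Implementation of a spin-1 Weyl point with metastable helium}

For spin $1$ there is a simpler setup that needs only three ground states. A
transition from angular momentum $1$ to $0$ is a tripod. In the Cartesian basis
of the ground level, its three Rabi frequencies form a vector proportional to
the electric field. Take six beams of one frequency,
\begin{equation}
\boldsymbol{\Omega}(\br)=\Omega\sum_{l=1}^6\bu_le^{i\bk_l\cdot\br},\qquad
\bk_l=\pm k\mathbf{e}_{x,y,z},
\end{equation}
all circularly polarized with the same helicity. With
$(J_a)_{bc}=-i\varepsilon_{abc}$, this means that $\bu_l$ is a unit eigenvector
of $\bk_l\cdot\bJ$ with eigenvalue $k$. The phases of the beams are arbitrary.
We fix the zero of energy by $\delta_j=-k^2$.

For a constant complex vector $\mathbf{w}$, consider the ground-level wave
function
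\begin{equation}
\Psi(\br)\mathbf{w}=\mathbf{w}\times\boldsymbol{\Omega}(\br)/2\Omega .
\label{eq:tripod}
\end{equation}
It is dark because
$\boldsymbol{\Omega}\cdot(\mathbf{w}\times\boldsymbol{\Omega})=0$, and
stationary because all its plane waves have wave number $k$. For the two beams
along the axis $a$, the sum of the projectors $\bu_l\bu_l^\dagger$ is $J_a^2$
and their difference is $J_a$. Hence
\begin{align}
\overline{\Psi^\dagger\Psi}&=\frac14\sum_l(1-\bu_l\bu_l^\dagger)=1,\\
\bPi&=\frac14\sum_l\bk_l(1-\bu_l\bu_l^\dagger)=-\frac k4\,\bJ .
\end{align}

We must check that Eq.~(\ref{eq:kernel}) still holds. The ground-level wave
vectors coupled to these states are $k$ times the integer vectors with odd
coordinate sum. As in Sec.~\ref{sec:unique}, a zero mode has no excited
component. It therefore contains only wave vectors of modulus $k$ and has the
form $\sum_l\bg_le^{i\bk_l\cdot\br}$. It must also be dark, which requires
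\begin{equation}
\bu_l\cdot\bg_{l'}+\bu_{l'}\cdot\bg_l=0\quad\text{if }\bk_l+\bk_{l'}\ne0,
\label{eq:pairs}
\end{equation}
where the products involve no complex conjugation.

The six $\bu_l$ are distinct points of the projective conic $\bu\cdot\bu=0$, so
any three of them are linearly independent. Define a matrix $X$ by
$X\bu_l=\bg_l$ for the beams along $+x$, $+y$ and $+z$. By
Eq.~(\ref{eq:pairs}), $X$ is antisymmetric and so acts as a cross product. After
subtracting a state (\ref{eq:tripod}), we may assume $\bg_l=0$ for these three
beams. Equation (\ref{eq:pairs}) then makes $\bg_{-x}$ orthogonal to $\bu_{-x}$,
$\bu_{+y}$ and $\bu_{+z}$, so that $\bg_{-x}=0$. The same argument applies to
$\bg_{-y}$ and $\bg_{-z}$.

The proofs of Secs.~\ref{sec:Bloch} and \ref{sec:packets} now apply without
change. The tripod has an isolated, exactly dark triple point, with the
isotropic linear Hamiltonian
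\begin{equation}
H_{\rm lin}=-\frac{\hbar k}{4M}\,\bp\cdot\bJ .
\end{equation}
This holds for any common intensity and detuning and for any relative phases of
the beams.

A suitable line is $2\,^3S_1\to2\,^3P_0$ in metastable $^4$He, at
$1083\,\mathrm{nm}$. The velocity at the Weyl point is one quarter of the recoil
velocity, about $2.3\,\mathrm{cm/s}$. The nearest level omitted from the model,
$2\,^3P_1$, lies at $\Delta_{\rm fs}/2\pi\simeq30\,\mathrm{GHz}$. For
$\Omega/2\pi=1\,\mathrm{MHz}$, the order-of-magnitude estimate
$6\Gamma\Omega^2/\Delta_{\rm fs}^2$ puts the residual scattering rate near
$0.1\,\mathrm{s}^{-1}$. Dark states in six beams have already been prepared with
this atom on the neighboring $2\,^3S_1\to2\,^3P_1$ line \cite{Lawall95}.

\section{Conclusions}

We have shown that a single extra state is enough to give dark-state atoms a
spin-orbit coupling of any spin, of the RD type in 2D and of the Weyl type in
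3D. The scheme uses static fields and $2s+2$ ground states, the smallest number
for which an $N$-pod has $2s+1$ local dark states. The restrictions found in
Ref.~\cite{JRD} are lifted by letting several beams interfere on each probe
transition. In 3D the construction needs exactly $4s+2$ probe directions at
minimum, and with more beams its strength can approach $\kappa=k/(s+1)$.

The degeneracy, the absence of spontaneous emission at the crossing and the
linear splitting are exact at every intensity. We have established the quadratic
term of Eq.~(\ref{eq:Heff}) only for weak probes, where $\kappa\ll k$, and the
constant in Eq.~(\ref{eq:result2}) depends on the spin and the beam geometry.
All results concern the motion of a single atom.

Finally, we have found an exactly dark spin-$1$ Weyl point for a tripod in six
beams of one frequency. For larger spins the $N$ transitions must be addressed
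separately, for instance by Raman couplings as proposed in Ref.~\cite{JRD}. We
have not worked out the choice of sublevels for a particular atom in that case.

\end{document}
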